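\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}

\title{Angle sums of random polytopes from their facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godland, Kabluchko and Zaporozhets determined the expected sums of Grassmann angles of Gaussian polytopes and of convex hulls of random walks with exchangeable increments. We give a short, self-contained proof of both theorems. The fact that a planar sector has two sides yields a recursion which lowers the dimension by two and involves only the internal angles of facets. For Gaussian polytopes, the facet term is found by one conditioning. For random walks, it is found by cutting a closed polygon into arcs twice, each cut producing one Stirling number. The expected face numbers of the two models, on which the original proof relies, are obtained along the way.
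\end{abstract}

\maketitle

\section{Introduction}

\subsection{Angles of facets and face numbers}
By a theorem of Descartes, the angular defects at the vertices of a convex polytope $P\subset\R^3$ add up to two full turns. In other words, the angles of all facets of $P$ add up to $f_0(P)-2$ full turns, where $f_j(P)$ is the number of $j$-dimensional faces. If $2$ is read as the number of vertices of a projection of $P$ onto a line, the identity extends to every dimension. For a $d$-dimensional polytope $P$ and $0\leq j\leq d-2$,
\begin{equation}\label{eq:descartes}
f_j(P)-\E f_j(\Pi_{d-2}P)=b_j(P),
\end{equation}
where $\Pi_k$ projects onto a uniform random $k$-dimensional subspace, and $b_j(P)$ is the sum of the internal angles of all facets of $P$ at their $j$-faces. Relations of this kind go back to Perles and Shephard~\cite{PS67} and Shephard~\cite{S68}. Gr\"unbaum~\cite{G68} introduced Grassmann angles in order to treat projections of all dimensions.

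Godland, Kabluchko and Zaporozhets~\cite{GKZ} computed the expected sums of Grassmann angles for Gaussian polytopes and for convex hulls of random walks. They prove Gr\"unbaum's projection formula and insert into it the known expected face numbers of the two models. Much of the work is contained in these face numbers. In the Gaussian case they come from the integral-geometric formula of Affentranger and Schneider~\cite{AS92} and a transfer theorem of Baryshnikov and Vitale~\cite{BV94}. For random walks they are due to Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ17}, who reduce face probabilities to absorption probabilities of several walks and bridges, evaluate these by counting Weyl chambers, and sum the results.

A second route to the Gaussian theorem, indicated in~\cite{GKZ}, uses the results of~\cite{GoKZ} and the conic Crofton formula. Absorption probabilities of walks have recently received new proofs, by wall crossing~\cite{KT26} and by an identity for valuations~\cite{BZ26}. These two papers do not derive the expected face numbers or the angle sums.

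\subsection{Outline of the paper}
We use~\eqref{eq:descartes} as a recursion in the dimension. Both models are stable under projection, so everything reduces to the single quantity $\E b_j(P)$. This is a sum over facets, and facets are easy to handle because a hyperplane has only two unit normals. Each summand in the formulas of~\cite{GKZ} turns out to be the contribution of the facets in one dimension.

The argument needs no previously known face numbers, absorption probabilities, conic intrinsic volumes, hyperplane arrangements or generating functions. Beyond basic facts about polytopes and Gaussian vectors, it uses only the separation theorem and the generic position of a random subspace. Most of the individual steps have classical precedents, which we name where they occur. The contribution of this note is the reduction of the two theorems to these steps, together with the double count in Section~\ref{sec:walkproof}.

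Sections~\ref{sec:cones} and~\ref{sec:models} contain the definitions. In Section~\ref{sec:main} we state the theorems and deduce them from three propositions, which are proved in Sections~\ref{sec:geometry} and~\ref{sec:facets}.

\section{Cones and their angles}\label{sec:cones}

\subsection{Notation}
We write $\cF_j(P)$ for the set of $j$-dimensional faces of a polytope $P$, which is regarded as a face of itself. Only proper faces are counted by $f_j$: we put $f_j(P)=|\cF_j(P)|$ if $j<\dim P$, and $f_j(P)=0$ otherwise. Points $x_1,\ldots,x_N\in\R^d$ are \emph{in general position} if $N\geq d+1$ and any $d+1$ of them are affinely independent.

The \emph{tangent cone} $T_F(P)$ at a face $F$ consists of the vectors $\lambda(p-z)$ with $\lambda\geq0$ and $p\in P$, where $z$ is any fixed point in the relative interior of $F$. Its polar is the \emph{normal cone} $N_F(P)$. If $P=\conv(x_1,\ldots,x_N)$, we may take for $z$ the barycentre of those $x_i$ which lie in $F$, and we get
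\begin{equation}\label{eq:tangent}
T_F(P)=\Big\{\sum_i t_ix_i:\ \sum_i t_i=0,\ \ t_i\geq0\text{ whenever }x_i\notin F\Big\}.
\end{equation}

\subsection{Solid angles and Grassmann angles}
The \emph{solid angle} of a polyhedral cone $C$ is $\alpha(C)=\P[Z\in C]$, where $Z$ is standard Gaussian in the linear hull of $C$. For a polytope $G$, and for a $d$-dimensional polytope $P$, put
\[
s_j(G)=\sum_{F\in\cF_j(G)}\alpha(T_F(G)),
\qquad
b_j(P)=\sum_{G\in\cF_{d-1}(P)}s_j(G).
\]
Note that $s_j(G)=1$ if $j=\dim G$.

Let $W_r$ be a uniform random $r$-dimensional linear subspace of $\R^d$, independent of everything else. The \emph{Grassmann angles} of a cone $C\subset\R^d$ are
\[
\gamma_k(C)=\P[W_{d-k}\cap C\neq\{0\}],\qquad 0\leq k\leq d.
\]
We take $\Pi_k$ to be the orthogonal projection with kernel $W_{d-k}$, and identify its image isometrically with $\R^k$. Every fixed linear subspace $L$ satisfies
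\begin{equation}\label{eq:generic}
\dim(L\cap W_r)=\max(\dim L+r-d,\,0)\quad\text{a.s.};
\end{equation}
see~\cite[Lemma~13.2.1]{SW08}. In particular, $\Pi_k$ is a.s.\ injective on any fixed $k$-dimensional affine subspace. Hence it a.s.\ maps points in general position in $\R^d$ to points in general position in $\R^k$.

\section{The two models}\label{sec:models}

\subsection{Gaussian polytopes}
For $n\geq d+1$, let $\cP_{n,d}=\conv(X_1,\ldots,X_n)$, where the $X_i$ are independent standard Gaussian vectors in $\R^d$. These points are a.s.\ in general position, and $\Pi_k\cP_{n,d}$ has the law of $\cP_{n,k}$.

The answer for this model involves the regular simplex $\Delta_n=\conv(e_1,\ldots,e_n)\subset\R^n$. Following~\cite{GKZ}, we denote its internal and external angle sums at the faces with $m$ vertices by
\[
\sigma\stirlingsec nm=\binom nm\alpha(T_{\Delta_m}(\Delta_n)),
\qquad
\sigma\stirling nm=\binom nm\alpha(N_{\Delta_m}(\Delta_n)).
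\]

\subsection{Convex hulls of random walks}
For $n\geq d$, let $\xi_1,\ldots,\xi_n$ be random vectors in $\R^d$. Put $S_0=0$, $S_i=\xi_1+\cdots+\xi_i$ and $\cQ_{n,d}=\conv(S_0,\ldots,S_n)$. We assume:
\begin{itemize}
\item[(Ex)] the law of $(\xi_1,\ldots,\xi_n)$ is invariant under permutations of the entries;
\item[(GP)] any $d$ of the vectors $S_1,\ldots,S_n$ are a.s.\ linearly independent.
\end{itemize}
For $i_0<\cdots<i_d$, condition (Ex) shows that $(S_{i_r}-S_{i_0})_{r=1}^d$ has the law of $(S_{i_r-i_0})_{r=1}^d$. So, under (Ex), condition (GP) says exactly that $S_0,\ldots,S_n$ are a.s.\ in general position. It follows that the projected walk $(\Pi_kS_i)$ again satisfies (Ex) and (GP), now in $\R^k$.

The answer for this model involves the Stirling numbers. Here $\stirling nm$ counts the permutations of an $n$-element set with $m$ cycles, and $\stirlingsec nm$ counts its partitions into $m$ non-empty blocks. All four bracket symbols are defined to be $0$ unless $1\leq m\leq n$.

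\section{Main results}\label{sec:main}

\subsection{The angle sum formulas}
The following are Theorems~4.1 and~4.3 of~\cite{GKZ}.

\begin{theorem}\label{thm:gauss}
Let $d\geq1$, $n\geq d+1$, $0\leq j\leq d-1$ and $0\leq k\leq d$. Then
\[
\E\sum_{F\in\cF_j(\cP_{n,d})}\gamma_k(T_F(\cP_{n,d}))
=2\sum_{l\geq0}\sigma\stirling n{d-2l}\sigma\stirlingsec{d-2l}{j+1}
-2\sum_{l\geq0}\sigma\stirling n{k-2l}\sigma\stirlingsec{k-2l}{j+1}.
\]
\end{theorem}

\begin{theorem}\label{thm:walk}
Let $d\geq1$, $n\geq d$, $0\leq j\leq d-1$ and $0\leq k\leq d$. Under \textup{(Ex)} and \textup{(GP)},
\begin{multline*}
\E\sum_{F\in\cF_j(\cQ_{n,d})}\gamma_k(T_F(\cQ_{n,d}))\\
=\frac{2\cdot j!}{n!}\sum_{l\geq0}\stirling{n+1}{d-2l}\stirlingsec{d-2l}{j+1}
-\frac{2\cdot j!}{n!}\sum_{l\geq0}\stirling{n+1}{k-2l}\stirlingsec{k-2l}{j+1}.
\end{multline*}
\end{theorem}

\begin{remark}
For these tangent cones, $\gamma_0=1$ and $\gamma_{d-1}=2\alpha$. Thus $k=0$ gives the face number formulas of~\cite{AS92,BV94} and~\cite{KVZ17}, and $k=d-1$ gives the expected sums of internal angles.
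\end{remark}

\subsection{Method of proof}
We need two deterministic facts and one computation. The first fact is Gr\"unbaum's projection formula~\cite{G68}, which is proved for all polyhedral sets in~\cite{GKZ}. For points in general position it has a proof of a few lines.

\begin{proposition}\label{prop:projection}
Let $P$ be the convex hull of points in general position in $\R^d$. For $0\leq j\leq d-1$ and $0\leq k\leq d$,
\[
\sum_{F\in\cF_j(P)}\gamma_k(T_F(P))=f_j(P)-\E f_j(\Pi_kP).
\]
\end{proposition}

The second fact is the classical link between Grassmann angles and angle deficiencies~\cite{S68,G68}. It is also an elementary special case of the conic Crofton formula.

\begin{proposition}\label{prop:sector}
Let $P\subset\R^d$ be a $d$-dimensional polytope. For $0\leq j\leq d-2$,
\[
\sum_{F\in\cF_j(P)}\gamma_{d-2}(T_F(P))=b_j(P).
\]
\end{proposition}

Only the third statement requires a separate argument for each model.

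\begin{proposition}\label{prop:facets}
For $0\leq j\leq d-1$, and under the assumptions of Section~\ref{sec:models},
\[
\E b_j(\cP_{n,d})=2\,\sigma\stirling nd\,\sigma\stirlingsec d{j+1},
\qquad
\E b_j(\cQ_{n,d})=\frac{2\cdot j!}{n!}\stirling{n+1}d\stirlingsec d{j+1}.
\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:gauss} and~\ref{thm:walk} assuming Propositions~\ref{prop:projection}--\ref{prop:facets}]
Fix $n$, $j$ and one of the two models. According to the model, put
\[
a_m=2\,\sigma\stirling nm\,\sigma\stirlingsec m{j+1}
\qquad\text{or}\qquad
a_m=\frac{2\cdot j!}{n!}\stirling{n+1}m\stirlingsec m{j+1},
\]
and let $A_m=a_m+a_{m-2}+a_{m-4}+\cdots$. Note that $a_m=0$ for $m\leq j$.

We show by induction on $d$ that every random polytope $P$ of the model in $\R^d$ satisfies $\E f_j(P)=A_d$. For $d\leq j$ both sides vanish. For $d=j+1$ we have $f_j(P)=b_j(P)$, whose expectation is $a_d=A_d$ by Proposition~\ref{prop:facets}. For $d\geq j+2$, Propositions~\ref{prop:projection} and~\ref{prop:sector} give~\eqref{eq:descartes} for almost every realization of $P$. Since $\Pi_{d-2}P$ belongs to the model in $\R^{d-2}$,
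\[
\E f_j(P)=\E f_j(\Pi_{d-2}P)+\E b_j(P)=A_{d-2}+a_d=A_d.
\]
This completes the induction. By Proposition~\ref{prop:projection}, the expected sum of the $k$-th Grassmann angles is $\E f_j(P)-\E f_j(\Pi_kP)=A_d-A_k$, as claimed.
\end{proof}

\section{Projections and plane sections}\label{sec:geometry}

Let $x_1,\ldots,x_N$ be in general position in $\R^d$, where $d\geq0$. Call a non-empty proper subset $I$ of $\{1,\ldots,N\}$ a \emph{face set} if some affine function $h$ satisfies $h(x_i)=0$ for $i\in I$ and $h(x_i)>0$ for $i\notin I$. In that case $|I|\leq d$, so the points $x_i$, $i\in I$, are affinely independent. Thus the proper $j$-faces of $\conv(x_1,\ldots,x_N)$ correspond bijectively to the face sets of size $j+1$. Put
\[
D_I=\Big\{t\in\R^N\setminus\{0\}:\ \sum_it_i=0,\ \ t_i\geq0\text{ for }i\notin I\Big\}.
\]
The next lemma is the face criterion which underlies Gale diagrams; see~\cite[\S5.4]{G03}.

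\begin{lemma}\label{lem:gale}
The set $I$ is a face set if and only if $\sum_it_ix_i\neq0$ for all $t\in D_I$.
\end{lemma}

\begin{proof}
Let $I$ be a face set, and suppose that $\sum_it_ix_i=0$ for some $t\in D_I$. Then $\sum_it_ih(x_i)=0$, so $t_i=0$ for $i\notin I$. Affine independence now gives $t=0$, a contradiction.

Conversely, if no such $t$ exists, then $\aff(x_i:i\in I)$ is disjoint from the compact set $\conv(x_i:i\notin I)$, since the two representations of a common point would differ by such a $t$. An affine function that strictly separates these sets is bounded on one side on the first set, hence constant there. Subtracting this constant, and changing the sign if necessary, gives $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:projection}]
Let $P=\conv(x_1,\ldots,x_N)$ and $|I|=j+1$. Almost surely the points $\Pi_kx_i$ are in general position. By Lemma~\ref{lem:gale}, $I$ is a face set for them if and only if
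\[
\sum_it_ix_i\notin W_{d-k}\quad\text{for all }t\in D_I.
\]
Since $0\in W_{d-k}$, this forces $I$ to be a face set for the original points as well. For a face set $I$ with face $F$, the vectors $\sum_it_ix_i$, $t\in D_I$, are exactly the non-zero elements of $T_F(P)$, by~\eqref{eq:tangent} and Lemma~\ref{lem:gale}. Therefore
\[
f_j(\Pi_kP)=\big|\{F\in\cF_j(P):\ T_F(P)\cap W_{d-k}=\{0\}\}\big|\quad\text{a.s.}
\]
It remains to take expectations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sector}]
Fix $F\in\cF_j(P)$. Let $G$ run through the facets containing $F$, and let $H_G$ be the linear hyperplane parallel to $G$. These hyperplanes are distinct, $T_F(P)$ is the intersection of closed half-spaces bounded by them, and $T_F(G)=T_F(P)\cap H_G$.

By~\eqref{eq:generic}, the sets $\ell_G=W_2\cap H_G$ are a.s.\ distinct lines. So $K=W_2\cap T_F(P)$ is an intersection of half-planes bounded by distinct lines. A ray in $K$ lies on at most one of these lines, and hence $K$ is either $\{0\}$ or a two-dimensional sector. The sector has two boundary rays, each on exactly one line $\ell_G$. Consequently,
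\[
\sum_{G\supset F}\big|\{w\in\ell_G\cap T_F(G):\ \|w\|=1\}\big|
=\begin{cases}2,&K\neq\{0\},\\0,&K=\{0\}.\end{cases}
\]
By rotation invariance, $\ell_G$ is a uniform random line in $H_G$, so the summand for $G$ has expectation $2\alpha(T_F(G))$. This gives $\gamma_{d-2}(T_F(P))=\sum_{G\supset F}\alpha(T_F(G))$. Now sum over $F$.
\end{proof}

\section{Proof of Proposition~\ref{prop:facets}}\label{sec:facets}

\subsection{Facets of Gaussian polytopes}
We separate the shape of a facet from its position, as is done for beta polytopes in~\cite{KTZ20}. The formula~\eqref{eq:gausssimplex} for the angles of a Gaussian simplex is known from~\cite{KZ18,GoKZ}; we prove it by an invariance argument in the spirit of~\cite{BV94}.

Let $G=\conv(X_1,\ldots,X_d)$, $\bar X=(X_1+\cdots+X_d)/d$ and $Y=(X_i-\bar X)_{i=1}^d$. Then $Y,\bar X,X_{d+1},\ldots,X_n$ are independent. Both $s_j(G)$ and a suitably chosen unit normal $u$ of $G$ are functions of $Y$. Given $Y$, the numbers $\langle u,\bar X\rangle$ and $\langle u,X_i\rangle$, $i>d$, are therefore distributed as $g_0/\sqrt d$ and $g_i$, where the $g$'s are independent standard normal variables. The simplex $G$ is a facet if and only if the remaining points lie on one side of it, so
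\[
\P[G\text{ is a facet}\mid Y]=2p,\qquad p=\P[g_i\leq g_0/\sqrt d\text{ for all }d<i\leq n].
\]
On the other hand,
\[
N_{\Delta_d}(\Delta_n)=\{z\in\R^n:\ z_1=\cdots=z_d\geq z_i\text{ for all }i>d\},
\]
and $(g_0/\sqrt d,\ldots,g_0/\sqrt d,g_{d+1},\ldots,g_n)$ is standard Gaussian in the linear hull of this cone. Hence $p$ is its solid angle. Summing over all $d$-element subsets of the sample, we obtain
\[
\E b_j(\cP_{n,d})=\binom nd\,2p\;\E s_j(G)=2\,\sigma\stirling nd\,\E s_j(G).
\]
It remains to show that
\begin{equation}\label{eq:gausssimplex}
\E s_j(G)=s_j(\Delta_d)=\sigma\stirlingsec d{j+1}.
\end{equation}
This is trivial for $d=1$, so let $d\geq2$. Put $L=\{t\in\R^d:\sum_it_i=0\}$ and define $X\colon L\to\R^d$ by $Xt=\sum_it_iX_i$. This map is a.s.\ injective, and by~\eqref{eq:tangent} it takes each tangent cone $T\subset L$ of $\Delta_d$ onto the corresponding tangent cone of $G$.

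Given $X$, let $Z$ be standard Gaussian in the image $XL$, and put $V=X^{-1}Z$. For an orthogonal map $O$ of $L$, the map $XO$ has the same law and the same image as $X$. So $(XO,Z)$ has the law of $(X,Z)$, and $O^{-1}V=(XO)^{-1}Z$ has the law of $V$. The direction of $V$ is thus uniform in $L$, and
\[
\E\alpha(XT)=\P[Z\in XT]=\P[V\in T]=\alpha(T).
\]
Summing over the $j$-faces proves~\eqref{eq:gausssimplex}.\qed

\subsection{Facets of convex hulls of random walks}\label{sec:walkproof}
Consider $N$ labelled vectors with sum zero. Placing them head to tail in one of the $(N-1)!$ cyclic orders $c$ gives a closed polygon, defined up to translation. It has $N$ \emph{corners}, one between each label and the next. Let $K_c$ be their convex hull.

Any $m\geq1$ corners cut the polygon into $m$ arcs. Choosing $c$ together with $m$ corners is therefore the same as choosing
\begin{enumerate}
\item[(i)] a partition of the labels into $m$ non-empty blocks,
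\item[(ii)] a cyclic order of the blocks, and
\item[(iii)] a linear order within each block.
\end{enumerate}
We use this correspondence twice. The first use produces the Stirling number of the second kind.

\begin{lemma}\label{lem:simplex}
Let $\eta_1,\ldots,\eta_d$ have sum zero and span a space $H$ of dimension $d-1$. For $0\leq j\leq d-1$, the simplices $K_c$ formed from these vectors satisfy
\[
\sum_cs_j(K_c)=j!\stirlingsec d{j+1}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be standard Gaussian in $H$ and write $Z=\sum_iz_i\eta_i$. The $z_i$ are unique up to a common additive constant. They are a.s.\ distinct, since each difference of two of them is a non-zero linear functional of $Z$.

Suppose, to simplify the notation, that $c=(1,\ldots,d)$. The corners satisfy $v_i-v_{i-1}=\eta_i$, with indices modulo $d$, and so
\[
Z=\sum_i(z_i-z_{i+1})v_i.
\]
This is the unique representation of $Z$ as a combination of the $v_i$ with coefficients summing to zero. By~\eqref{eq:tangent}, $Z\in T_F(K_c)$ if and only if $z_i>z_{i+1}$ whenever $v_i\notin F$. That is, for any $c$, the $z_i$ must decrease along each of the $j+1$ arcs cut out by the vertices of $F$.

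For every choice of (i) and (ii) with $m=j+1$, exactly one choice of (iii) has this property. Hence the number of pairs $(c,F)$ with $F\in\cF_j(K_c)$ and $Z\in T_F(K_c)$ is a.s.\ equal to $\stirlingsec d{j+1}\,j!$. Its expectation is $\sum_cs_j(K_c)$.
\end{proof}

We turn to $\cQ_{n,d}$. Close the walk by the additional step $\xi_0=-S_n$, and form the polytopes $K_c$ from $\xi_0,\ldots,\xi_n$. Each cyclic order can be written uniquely as $(\pi(1),\ldots,\pi(n),0)$, and its corners are then the positions of the walk with increments $\xi_{\pi(1)},\ldots,\xi_{\pi(n)}$. By (Ex), each of the $n!$ polytopes $K_c$ has the law of $\cQ_{n,d}$, up to translation. Almost surely the corners are in general position for every $c$. It suffices to prove that each such realization satisfies
\begin{equation}\label{eq:count}
\sum_cb_j(K_c)=2\stirling{n+1}d\cdot j!\stirlingsec d{j+1}.
\end{equation}

Every facet of $K_c$ contains exactly $d$ corners. So the left-hand side is the sum of $s_j(G)$ over those choices of (i)--(iii) with $m=d$ for which the simplex $G$ spanned by the chosen corners is a facet.

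Fix the partition (i), with blocks $B_1,\ldots,B_d$, and put $\eta_r=\sum_{i\in B_r}\xi_i$. These vectors have sum zero and, by general position, span a hyperplane $H$. The simplex $G$ is the convex hull of the polygon formed from the $\eta_r$ in the order (ii). Up to translation, it does not depend on (iii).

Let $u$ be one of the two unit normals of $H$, and call $\langle u,x\rangle$ the \emph{height} of $x$. The chosen corners all have the same height. Thus $G$ is a facet with outer normal $u$ if and only if the linear order in every block is \emph{good}, meaning that each non-empty proper initial segment has negative total height. This condition does not depend on (ii).

A block $B$ has exactly $(|B|-1)!$ good orders. Indeed, its total height is zero. No non-empty proper subset of $B$ has total height zero, because listing that subset first would put $d+1$ corners of some $K_c$ in a hyperplane. So, for each of the $(|B|-1)!$ cyclic orders of $B$, the running height around the cycle has a unique maximum. Starting at this maximum gives a good order, and no other starting point does.

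A facet has only one outer normal, so $G$ is a facet for exactly $2\prod_r(|B_r|-1)!$ choices of (iii). Summing over (ii) by Lemma~\ref{lem:simplex}, and then over (i), we find
\[
\sum_cb_j(K_c)=2\cdot j!\stirlingsec d{j+1}\sum_{\{B_1,\ldots,B_d\}}\ \prod_{r=1}^d(|B_r|-1)!.
\]
The product counts the permutations of $\{0,\ldots,n\}$ whose cycles have the underlying sets $B_1,\ldots,B_d$. Hence the last sum is $\stirling{n+1}d$, which proves~\eqref{eq:count}.\qed

\begin{remark}
The count of good orders is the cycle lemma. It was applied to facets of convex hulls of walks by Baxter~\cite{B61}, Barndorff-Nielsen and Baxter~\cite{BNB63}, and Vysotsky and Zaporozhets~\cite{VZ18}; the last paper treats general sums over facets. The device of closing the walk is taken from~\cite{KVZ17}. Lemma~\ref{lem:simplex} expresses the classical triangulation of a torus by $(d-1)!$ path simplices. For Schl\"afli orthoschemes, the resulting angle sums were computed by Godland and Kabluchko~\cite{GK22}. The cyclic differences $z_i-z_{i+1}$ also appear in Barysheva's study~\cite{Ba26} of walks with $d+2$ points.
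\end{remark}

\end{document}
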